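# Exact collective excitations of a hard-core non-equilibrium photon fluid across the insulator/superfluid transition at large hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the collective excitations of hard-core photons fed by incoherently pumped two-level emitters, without the Gutzwiller approximation. On square and cubic lattices, we prove that the full Lindblad dynamics converges at large hopping to a two-field Gross-Pitaevskii equation, for any fixed light-matter coupling and rates. The threshold, the condensate density and the response of both phases follow in closed form. The condensate is linearly stable at every momentum for all parameters, and its Goldstone mode diffuses with an explicit coefficient.

*Introduction.* Frequency-selective pumping can stabilize strongly-interacting fluids of light [1], as the realization of a photonic Mott insulator has shown [2]. In a minimal model, each cavity of an array is coupled to an inverted two-level emitter (TLE) [3]. Caleffi, Capone and Carusotto [4] computed the collective modes of this model numerically, by linearizing a site-factorized Gutzwiller ansatz. They found a gap that closes at the transition and a diffusive Goldstone mode above it. A recent review [5] still describes these excitations through that calculation.

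The factorization is controlled at large coordination number [6], but not in two or three dimensions. Diffusive Goldstone modes are also known from mean-field theories of weakly-interacting condensates [7]. The closest of these to our work is Ref. [8], which studied a Gross-Pitaevskii equation with frequency-dependent gain, obtained its stationary state and low-momentum modes, and checked stability numerically. Rigorous Gross-Pitaevskii limits are known for the dynamics of closed continuum gases [9] and for the ground-state energy of dilute lattice bosons [10].

In this Letter, we remove the Gutzwiller approximation in the large-hopping part of the phase diagram. This part contains an insulator/superfluid transition and the dilute, anti-adiabatic superfluid of Ref. [4]. We derive an equation of the type used in Ref. [8] from the hard-core Lindblad equation, and we prove the stability of its condensate for all parameters. Proofs are in the Supplementary Material (SM).

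*Model and large-hopping limit.* We use the model of Ref. [4] on a periodic lattice of $\mathcal V=L^d$ sites, with $d=2,3$ and $z=2d$. Each site carries a hard-core photon $a_x$ and a TLE with lowering operator $\sigma_x$. The TLEs are tuned to the band bottom $\omega_c-zJ$. In the frame rotating at this frequency,

$$H=J\sum_{\langle x,y\rangle}(a_x-a_y)^\dagger(a_x-a_y)+\sum_x\big[a_x^\dagger(\Omega\sigma_x+F_x)+\text{h.c.}\big],\tag{1}$$

where each bond is counted once and $F_x(t)$ is a coherent probe. The density matrix obeys

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_x\big(\Gamma_l\mathcal D[a_x]+\gamma\mathcal D[\sigma_x]+\Gamma_p\mathcal D[\sigma_x^\dagger]\big)\rho,\tag{2}$$

with $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. We assume $\Omega,\Gamma_l>0$ and $\Gamma_p>\gamma\ge0$, use $\Gamma_p=1$ as the unit, and define

$$\alpha=\frac{\Gamma_l}2,\qquad \beta=\frac{\Gamma_p+\gamma}2,\qquad s=\frac{\Gamma_p-\gamma}{\Gamma_p+\gamma},\qquad R=\frac{s\Omega^2}{\alpha\beta}.\tag{3}$$

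We let $J\to\infty$ with these parameters fixed and $L=\ell\sqrt J$, where $\ell>0$ is arbitrary. Lattice momenta are written $k/\sqrt J$ with $k\in(2\pi/\ell)\mathbb Z^d$. The band energy is $e_k=2J\sum_i[1-\cos(k_i/\sqrt J)]\to k^2$. The photon-number scale and the coupling constant are

$$N=\sum_k\frac1{1+e_k},\qquad g=\frac{2\mathcal V}{N}\simeq\begin{cases}8\pi J/\ln J,&d=2,\\ 12J/W_3,&d=3,\end{cases}\tag{4}$$

where $W_3=1.516\ldots$ is Watson's lattice integral.

We take $F_x=\sqrt{2/g}\,f(x/\sqrt J,t)$, where $f$ has finitely many Fourier modes and is $C^1$ in time. On the torus of side $\ell$, with normalized measure, consider

$$\begin{aligned}i\partial_t\psi&=(-\Delta+2|\psi|^2-i\alpha)\psi+\Omega\varphi+f,\\ i\partial_t\varphi&=-i\beta\varphi-s\Omega\psi.\end{aligned}\tag{5}$$

**Theorem 1.** Let $(\psi,\varphi)\in C([0,T];H^2)$ solve Eq. (5) with zero initial data. Let the initial state of Eq. (2) be either

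- (a) the photon vacuum, with each TLE in its uncoupled steady state, or
- (b) for $R<1$, any non-equilibrium steady state (NESS) of the unprobed lattice.

Then, for every $t\le T$,

$$\lim_{J\to\infty}\frac1N\sum_k\Big\langle\big(a_k-\sqrt N\psi_k\big)^\dagger\big(a_k-\sqrt N\psi_k\big)\Big\rangle_t=0.\tag{6}$$

Here $a_k$ is the unitary Fourier transform of $a_x$, and $\psi_k$ are the Fourier coefficients of $\psi$. Thus all but $o(N)$ photons belong to one coherent field, and the mean density is $n_0=[2\|\psi\|_2^2+o(1)]/g$.

*Collective excitations.* We define the response by applying a probe of amplitude $\epsilon$, taking the limit of $\langle a_k\rangle/\sqrt N$ as $J\to\infty$, and differentiating at $\epsilon=0$. The nonlinearity of Eq. (5) is polynomial in the Banach algebra $H^2$. Near each solution used below, solutions therefore exist on any fixed time interval and depend smoothly on $\epsilon$.

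By Theorem 1, the retarded Green's function $G_R$ of the many-body problem is then exactly that of the linearized Eq. (5). Its poles are the collective modes.

*Insulating phase.* For $R<1$, case (b) shows that the exact NESS has $gn_0\to0$, and that its response is

$$G_R(k,\omega)=\Big[\omega-e_k+i\alpha+\frac{s\Omega^2}{\omega+i\beta}\Big]^{-1}.\tag{7}$$

The two branches

$$\omega_\pm=\tfrac12\Big[e_k-i(\alpha+\beta)\pm\sqrt{[e_k+i(\beta-\alpha)]^2-4s\Omega^2}\Big]\tag{8}$$

are damped at every $k$ (Sec. S5). The slow mode at $k=0$ has decay rate $\alpha\beta(1-R)/(\alpha+\beta)+O((1-R)^2)$, and it grows for $R>1$. The threshold is therefore $R=1$.

*Superfluid phase.* For $R>1$, Eq. (5) has the solution $\psi=\psi_0e^{-i\nu t}$, $\varphi=-s\Omega\psi/(\nu+i\beta)$, where

$$\nu=\beta\sqrt{R-1},\qquad \mu\equiv2|\psi_0|^2=(\alpha+\beta)\sqrt{R-1}.\tag{9}$$

A finite seed pulse prepares this solution from state (a) (Sec. S6). By Theorem 1, the limiting condensate then persists at all later fixed times, with density $n_0\simeq\mu/g$:

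$$n_0\simeq\frac{(\Gamma_p+\gamma+\Gamma_l)\sqrt{R-1}}{J}\times\begin{cases}\ln J/(16\pi),&d=2,\\ W_3/24,&d=3.\end{cases}\tag{10}$$

Site factorization gives the coupling $2zJ$ in place of $g$ [4]. At a given interaction energy $\mu$, it underestimates the density by the factor $1.516$ for $d=3$ and by the diverging factor $(\ln J)/\pi$ for $d=2$.

Put $r=\alpha/\beta$, $\kappa=\alpha+\beta$, $\tilde\nu=(1-r)\nu$, $w_k=e_k+\mu$ and $E_k^2=e_k(e_k+2\mu)$. From here on, frequencies are measured from $\nu$.

**Theorem 2.** The collective modes of the condensate are $\omega=i\zeta$, where

$$\zeta^2\big[(\zeta+\kappa)^2+\tilde\nu^2\big]+2r\nu w_k\,\zeta(\zeta+2\beta)+E_k^2\big[(\zeta+\beta)^2+\nu^2\big]=0.\tag{11}$$

For all $\alpha,\beta>0$ and $R>1$, every mode is strictly damped, apart from a simple zero at $k=0$. The branch through this zero is purely imaginary at small $k$. In terms of the lattice momentum $q=k/\sqrt J$,

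$$\omega_G=-iDq^2+O(k^4),\qquad D=J\,\frac{\Gamma_p+\gamma}{2\Gamma_l}\,\frac{R}{\sqrt{R-1}}.\tag{12}$$

This proves, for $J\to\infty$, the stability of the anti-adiabatic regime observed numerically in Ref. [4]. The finite-momentum instability found there at intermediate hopping is absent from this limit at any light-matter coupling. The diffusion coefficient is smallest at $R=2$, where it equals $J(\Gamma_p+\gamma)/\Gamma_l$.

*Dynamical response to a weak probe.* For real $\psi_0$, the normal and anomalous Green's functions are

$$G_R=\frac{\bar X-w_k}{(X-w_k)(\bar X-w_k)-\mu^2},\qquad \Delta_R=\frac{\mu}{(X-w_k)(\bar X-w_k)-\mu^2},\tag{13}$$

where

$$X(\omega)=\omega\,\frac{\omega+\tilde\nu+i\kappa}{\omega+\nu+i\beta},\qquad \bar X(\omega)=X(-\omega^*)^*.\tag{14}$$

They determine the transmission, reflection and four-wave-mixing signals through the input-output relations of Ref. [4].

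Two features seen numerically in that work now follow exactly. First, at small $k$ and $\omega$,

$$G_R\simeq-\Delta_R\simeq-\frac{iD/(2J)}{\omega+iDq^2}.$$

The Goldstone residue is thus imaginary, and its particle and hole weights have equal modulus. Second, the density of states $-\operatorname{Im}G_R/\pi$ has the sign of $\omega$ throughout $0<|\omega|<2\nu$, for every $k$. In this sense the lasing frequency acts as a chemical potential.

*Conclusions.* We have obtained the excitations on both sides of a non-equilibrium insulator/superfluid transition directly from a hard-core Lindblad equation in two and three dimensions.

The result has three limitations. It concerns large $J$, where the insulator is nearly empty, so the transition near half filling at moderate $J$ remains open. It takes $J\to\infty$ before long times and large $\ell$, so it does not address the loss of coherence on still larger scales. Above threshold it describes the seeded, symmetry-broken state, and we do not prove that the finite-size NESS is the phase average of that state.

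Exchanging $a\leftrightarrow a^\dagger$ and $\sigma\leftrightarrow\sigma^\dagger$ transfers both theorems to an array with a broadband pump and narrow-band absorbers. There the transition separates a unit-filling Mott state from a hole superfluid.

---

# Supplementary Material

The proof of Theorem 1 uses the equation of motion of a pair operator to renormalize the hard core. We then pass to a measure on classical fields, following the Wigner-measure approach of Ref. [11]. Finally we show that this measure is a point mass, using a logarithmic functional in the spirit of Ref. [12].

## S1. A priori bounds

We treat $\Psi=\rho^{1/2}$ as a vector and write $\|Y\|_\rho=\langle Y^\dagger Y\rangle^{1/2}$. Constants $C$ are independent of $J$. They are also independent of the parameter $\eta$ below, unless written $C_\eta$. In lattice sums, $kx$ stands for $k\cdot x/\sqrt J$.

We use $4k^2/\pi^2\le e_k\le k^2$. For $d=3$, $N\asymp\sqrt J$ and $\vartheta\equiv JN/\mathcal V\asymp1$. For $d=2$, $N\asymp\vartheta\asymp\ln J$. With $Z_x=2\sigma_x^\dagger\sigma_x-1$, define

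$$A_k=\frac{a_k}{\sqrt N},\qquad S_k=\frac{\sigma_k}{\sqrt N},\qquad I_q=\frac1{\mathcal V}\sum_xe^{-iqx}(Z_x-s).$$

### A. Energy

Write $H=K+V$, with $K=\sum_ke_ka_k^\dagger a_k$ and $V=V_\Omega+V_F$ the Rabi and probe terms. Let $N_{\rm ph}$ be the photon number, and introduce the commuting operators

$$M=\sum_k\frac{\sigma_k^\dagger\sigma_k}{1+e_k},\qquad n=1+\frac{N_{\rm ph}}N,\qquad h=c_0+\frac{N_{\rm ph}+K+c_0M}{N}.\tag{S1}$$

Let $V_\pm$ be the parts of $V$ that raise and lower $N_{\rm ph}$. For a large fixed $c_0\ge1$, the Cauchy-Schwarz inequality with weights $1+e_k$ gives

$$|\langle\Psi',V_\pm\Psi\rangle|\le\tfrac{N}{10}\|h^{1/2}\Psi'\|\,\|h^{1/2}\Psi\|.$$

Since $V_\pm$ changes $n$ by at most a factor of two, $\tilde h=h+V/N$ satisfies

$$\tfrac12h\le\tilde h\le2h,\qquad\{n,\tilde h\}\ge nh.\tag{S2}$$

Equation (2) gives

$$\begin{aligned}\mathcal L^\dagger H&=-2\alpha K-(\alpha+\beta)V_\Omega-\alpha V_F,\\ \mathcal L^\dagger N_{\rm ph}&=-2\alpha N_{\rm ph}+i[V,N_{\rm ph}],\\ \mathcal L^\dagger(\sigma_k^\dagger\sigma_k)&=1-2\beta\sigma_k^\dagger\sigma_k+\big[i\Omega\,\sigma_k^\dagger(Za)_k+\text{h.c.}\big].\end{aligned}\tag{S3}$$

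Because $\sum_k(Za)_k^\dagger(Za)_k=N_{\rm ph}$, it follows that $(\partial_t+\mathcal L^\dagger)\tilde h\le Ch$.

### B. An auxiliary evolution

To gain one more moment, fix $0<\eta\le1$ and evolve the same initial state with

$$\dot\rho=\mathcal L\rho-\tfrac\eta2\{n,\rho\}.\tag{S4}$$

This evolution preserves positivity and decreases the trace. If $\langle h\rangle\le C$ initially, Eq. (S2) and Gronwall's inequality give

$$\sup_{t\le T}\langle h\rangle\le C,\qquad\eta\int_0^T\langle nh\rangle\,dt\le C.\tag{S5}$$

The first bound also holds for $\eta=0$. Since $n\le h$,

$$\frac\eta2\int_0^T\|\{n,\rho\}\|_1\,dt\le\eta\int_0^T\|n\|_\rho\,dt\le C\sqrt\eta.\tag{S6}$$

By Duhamel's formula, the true and auxiliary states differ by at most $C\sqrt\eta$ in trace norm. Time-dependent averages refer to Eq. (S4) unless stated otherwise.

Call a sequence of states *admissible* if, for all fixed $q$ and $P$,

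$$\langle h\rangle\le C,\qquad\limsup_{J\to\infty}\Sigma_P\le C,\qquad\langle I_q^\dagger I_q\rangle\to0,\tag{S7}$$

where $\Sigma_P=\sum_{|k|\le P}\langle S_k^\dagger S_k\rangle$ and $C$ does not depend on $P$. State (a) is admissible, since there $\langle\sigma_k^\dagger\sigma_k\rangle\le1$ and $\langle I_q^\dagger I_q\rangle\le1/\mathcal V$.

Admissibility propagates uniformly on $[0,T]$. Indeed, Eq. (S3) and $i[V,Z_x]=2i\Omega(a_x^\dagger\sigma_x-\text{h.c.})$ give

$$\dot\Sigma_P\le-2\beta\Sigma_P+C\sqrt{\Sigma_P}+o(1),\qquad\frac d{dt}\langle I_q^\dagger I_q\rangle\le-4\beta\langle I_q^\dagger I_q\rangle+C\sqrt{N/\mathcal V}.$$

The $\eta$ terms have been dropped because they are nonpositive.

### C. The hard core and the steady state

We claim that

$$n^2\le Ch.\tag{S8}$$

Take the sector with $m\ge2$ photons. Divide the lattice into $\lfloor(m/2)^{1/d}\rfloor^d$ nearly cubic boxes, each of volume at most $C\mathcal V/m$. The effective resistance between two sites of a box is $O(\ln L)$ for $d=2$ and $O(1)$ for $d=3$ [13]. Hence a function $u$ that vanishes at one site of a box obeys, on that box,

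$$\sum|u|^2\le C\frac{\mathcal V\vartheta}{m}\sum|\nabla u|^2=C\frac Nm\,J\sum|\nabla u|^2.$$

Apply this to the coordinate of each photon, in every box that contains another photon. At least $m/2$ photons share their box, so $K\ge m^2/(CN)$. This proves Eq. (S8).

In any NESS of Eq. (2) with $F=0$, the averages of Eq. (S3) vanish. The third line gives $\langle M\rangle\le CN\langle n\rangle$, and the first then gives $\langle K\rangle\le CN\langle n\rangle$. By Eq. (S8),

$$\langle h\rangle\le C\langle n\rangle\le C\langle h\rangle^{1/2},$$

so $\langle h\rangle\le C$. The two differential inequalities above, with vanishing left-hand sides, give the rest of Eq. (S7). Every NESS is therefore admissible.

## S2. Equation of motion in Fock space

Embed the photons in the Fock space of ordinary bosons $b_x$. The *physical* vectors are those annihilated by every $b_x^2$. On them, $a_x=b_x$ and $a_x^\dagger=b_x^\dagger-b_x^{\dagger2}b_x$. Therefore

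$$H\Psi=\Big(H_0+\sum_xb_x^{\dagger2}\pi_x\Big)\Psi,\qquad\pi_x=a_x\Big(J\sum_{y\sim x}a_y-\Omega\sigma_x-F_x\Big).\tag{S9}$$

A subscript $0$ on $H$, $K$, $V$ or $\mathcal L$ means that $a$ is replaced by $b$. We also take $A_k=b_k/\sqrt N$ from now on. For an operator $Y$ on the enlarged space, we have exactly

$$\frac d{dt}\langle Y\rangle=\langle\mathcal L_0^\dagger Y\rangle+i\sum_x\langle\pi_x^\dagger b_x^2Y-Yb_x^{\dagger2}\pi_x\rangle-\frac\eta2\langle\{n,Y\}\rangle.\tag{S10}$$

Set $\Pi_q=\mathcal V^{-1}\sum_xe^{-iqx}\pi_x$. Each bond term of $K$ is at least $2J\,a_x^\dagger a_xa_y^\dagger a_y$. Together with Parseval's identity, this gives

$$\sum_q\|\Pi_q\|_\rho^2\le C\vartheta\langle h\rangle,\qquad\sum_q\|n^{1/2}\Pi_q\|_\rho^2\le C\vartheta\langle nh\rangle.\tag{S11}$$

For finitely supported $\xi=(\xi_k,\xi_k')$, define

$$B_\xi=\sum_k(\xi_kA_k^\dagger+\xi_k'S_k^\dagger)+\text{h.c.},\qquad\mathcal W=\mathcal W(\xi)=e^{iB_\xi}.$$

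Constants in Secs. S2 and S3 may depend on $\|\xi\|_{\ell^1}$. The operator $\mathcal W$ shifts $b_x$ by $ic_x$, where $c_x=(N\mathcal V)^{-1/2}\sum_k\xi_ke^{ikx}$. Hence $\|n^\theta\mathcal Wn^{-\theta}\|\le C$ for $|\theta|\le1$, and on physical vectors

$$b_x^2\mathcal W\Psi=\mathcal W(2ic_xb_x-c_x^2)\Psi.\tag{S12}$$

For the first term of Eq. (S10), we have

$$\big\|(\mathcal L_0^\dagger\mathcal W-i\mathcal W\mathcal L_0^\dagger B_\xi)\,n^{-1/2}\big\|\le\frac CN\max_{k\in\operatorname{supp}\xi}(1+e_k).\tag{S13}$$

To see this, expand $\mathcal W^\dagger H_0\mathcal W$ to first order in $B_\xi$. The remainder is controlled by $[[H_0,B_\xi],B_\xi]$, whose kinetic part is the number $-2\sum_k e_k|\xi_k|^2/N$. Its Rabi part is a sum over sites with coefficients $O(1/N\mathcal V)$ and at most one photon operator per term. The dissipators act site by site on the product $\mathcal W$ and leave remainders $O(1/N\mathcal V)$ per site.

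The linear terms are

$$\begin{aligned}\mathcal L_0^\dagger A_k&=-i(e_kA_k+\Omega S_k+f_k)-\alpha A_k,\\ \mathcal L_0^\dagger S_k&=is\Omega A_k-\beta S_k+i\Omega\sum_pI_{k-p}A_p.\end{aligned}$$

For fixed $\xi$, the last sum contributes $o(1)$. Its part with $|p|>P$ is $O(1/P)$, by Eq. (S5) and $\sum_qI_qI_q^\dagger\le4$. Each remaining term vanishes by Eq. (S7) and $\|[I_q,\mathcal W]\|\to0$.

The $c_x^2$ term of Eq. (S12) contributes $O(\sqrt\vartheta/N)=o(1)$. Thus, for fixed $\xi$,

$$\begin{aligned}\frac d{dt}\langle\mathcal W\rangle={}&i\langle\mathcal W\dot B_\xi\rangle+2\sum_{k,p}\big[\bar\xi_k\langle A_p^\dagger\mathcal W\Pi_{k+p}\rangle-\xi_k\langle\Pi_{k+p}^\dagger\mathcal WA_p\rangle\big]\\&-\tfrac\eta2\langle\{n,\mathcal W\}\rangle+o(1),\end{aligned}\tag{S14}$$

where $\dot B_\xi$ is computed from the linear and source terms of Eq. (5). The second cubic term is the complex conjugate of the first at $-\xi$, so we only treat the first.

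## S3. Renormalization of the hard core

### A. The pair field

Set $\Lambda=\ln J$ and $\lambda=\Lambda^{48}$, so that $\vartheta\le C\Lambda$. For $|q|\le2\Lambda$, define

$$m_k=\frac1{\lambda+e_k+e_{q-k}},\qquad Q_q=\sum_km_kA_kA_{q-k},\qquad t_q=\frac2N\sum_km_k.\tag{S15}$$

Then $\|m\|\equiv(\sum_km_k^2)^{1/2}\le C\lambda^{-1/4}$ and $\|Q_qn^{-1}\|\le\|m\|$. The quantity

$$\varepsilon_J=\frac1N\sum_k\frac\lambda{(\lambda+e_k)(1+e_k)}$$

is $O(\ln\lambda/N)$ for $d=2$ and $O(\sqrt\lambda/N)$ for $d=3$, so it tends to zero.

From $|\sqrt{e_k}-\sqrt{e_{q-k}}|\le|q|$ we get $|e_k-e_{q-k}|\le e_k/\Lambda+\lambda$. Comparing $2m_k$ with $(1+e_k)^{-1}$ then gives $|t_q-1|\le2\varepsilon_J+1/\Lambda\to0$.

Let $Q_q^{\ge P}$ be the part of $Q_q$ with $\max(|k|,|q-k|)\ge P$. By symmetry it is a sum over $|k|\ge P$ with at most doubled coefficients. Cauchy-Schwarz with weights $1+e_k$, together with $AA^\dagger=A^\dagger A+1/N$, gives

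$$\|\lambda Q_q^{\ge P}\|_\rho^2\le C\Big(\frac1{1+P^2}+\varepsilon_J\Big)\langle nh\rangle.\tag{S16}$$

For $P=|q|/2$, this bounds the whole of $\lambda Q_q$.

**Lemma 1.** Let $|q|\le2\Lambda$, and let $\xi$ have bounded $\ell^1$ norm and support in $|k|\le\Lambda$. On every subinterval of $[0,T]$,

$$\Big|\int\langle\mathcal W(t_q\Pi_q-\lambda Q_q)\rangle\,dt\Big|\le C_\eta\Lambda^2\lambda^{-1/4}.\tag{S17}$$

*Proof.* Apply Eq. (S10) to $Y=\mathcal WQ_q$. Since $Q_q$ commutes with all jump operators, $\mathcal L_0^\dagger$ obeys the Leibniz rule on this product. On physical vectors $\sum_kA_kA_{q-k}=0$, and direct commutation gives

$$\begin{aligned}{}[Q_q,K_0]&=-\lambda Q_q,\\ [Q_q,V_0]&=2\sum_km_kA_{q-k}(\Omega S_k+f_k),\\ \sum_x[Q_q,b_x^{\dagger2}]\pi_x&=t_q\Pi_q+4\sum_{k,p}m_kA_p^\dagger A_{q-k}\Pi_{k+p}.\end{aligned}$$

Hence $d\langle\mathcal WQ_q\rangle/dt$ equals $-i\langle\mathcal W(t_q\Pi_q-\lambda Q_q)\rangle$ plus the following terms.

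1. The double sum in the third line. Cauchy-Schwarz in $(k,p)$ and Eq. (S11) bound it by $C\|m\|\langle n\rangle^{1/2}(\vartheta\langle nh\rangle)^{1/2}$.
2. The terms in which $b_x^2$ or $b_x^{\dagger2}$ acts on $\mathcal W$. By Eq. (S12), these are $\sum_p\langle A_p^\dagger\mathcal WQ_q\Pi_{k+p}\rangle$, $\sum_p\langle\Pi_{k+p}^\dagger\mathcal WA_pQ_q\rangle$ and their $c_x^2$ counterparts. Each is at most $C\|m\|\,\|n\|_\rho(\vartheta\langle nh\rangle)^{1/2}$.
3. The term $\langle(\mathcal L_0^\dagger\mathcal W)Q_q\rangle$. By Eq. (S13) at $-\xi$, it is at most $C\Lambda^2\langle h\rangle^{1/2}\|m\|\,\|n\|_\rho$.
4. The term containing $[Q_q,V_0]$. Use $\|S_k^\dagger\mathcal W^\dagger\|_\rho^2\le2\langle S_k^\dagger S_k\rangle+C/N$ and $m_k^2\le[\lambda(1+e_k)]^{-1}$. This bounds it by $C(\lambda^{-1/2}+\|m\|)$.
5. The loss term $-2\alpha\langle\mathcal WQ_q\rangle$ and the $\eta$ term, which are at most $C\|m\|\langle n^2\rangle$.

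The boundary values obey $|\langle\mathcal WQ_q\rangle|\le C\|m\|\langle n\rangle$. Integrating in time and using Eq. (S5) proves the lemma. ∎

### B. The cubic term

**Lemma 2.** Fix $k$ and $\xi$. Uniformly over subintervals of $[0,T]$,

$$\int\Big[\sum_p\langle A_p^\dagger\mathcal W\Pi_{k+p}\rangle-\sum_{|p|\le P}\ \sum_{\substack{p_1+p_2=k+p\\|p_1|,|p_2|<P'}}\langle A_p^\dagger\mathcal WA_{p_1}A_{p_2}\rangle\Big]dt\to0\tag{S18}$$

when we take first $\limsup_{J\to\infty}$ of the modulus, then $P'\to\infty$, then $P\to\infty$.

*Proof.* By Eq. (S11), the terms with $|p|>\Lambda$ sum to at most $C\sqrt\vartheta\langle h\rangle/\Lambda=o(1)$.

For $|p|\le\Lambda$, write $A_p^\dagger$ in terms of its two quadratures $B$. Replace each by

$$B^{(\tau)}=\frac{e^{i\tau B}-1}{i\tau},\qquad|B-B^{(\tau)}|\le\tfrac\tau2B^2.$$

The product $e^{i\tau B}\mathcal W$ is a phase times an operator covered by Lemma 1. Using also Eqs. (S11) and (S16),

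$$\Big|\int\langle A_p^\dagger\mathcal W(t_q\Pi_q-\lambda Q_q)\rangle\,dt\Big|\le C_\eta\big(\Lambda^2\lambda^{-1/4}/\tau+\tau\sqrt\vartheta\big).$$

Choose $\tau=\lambda^{-1/8}$ and sum over the $O(\Lambda^3)$ values of $p$. The total error in replacing $\Pi_{k+p}$ by $\lambda Q_{k+p}/t_{k+p}$ is at most $C_\eta/\Lambda$.

After this replacement, Eq. (S16) bounds the terms with $P<|p|\le\Lambda$ by

$$C\langle nh\rangle^{1/2}\Big[\sum_{P<|p|\le\Lambda}p^{-2}(p^{-2}+\varepsilon_J)\Big]^{1/2}\le C\langle nh\rangle^{1/2}\big[P^{-1}+o(1)\big]^{1/2}.$$

Here we used $\varepsilon_J\ln\Lambda\to0$ for $d=2$ and $\varepsilon_J\Lambda\to0$ for $d=3$.

For each of the finitely many remaining $p$, Eq. (S16) removes the momenta beyond $P'$. On the others, $\lambda m_{p_1}/t_{k+p}\to1$. ∎

## S4. The classical limit

### A. Limiting measures

The preceding bounds give $|\langle\mathcal W\rangle_t-\langle\mathcal W\rangle_{t'}|\le C_\eta|t-t'|^{1/2}+o(1)$. On any fixed finite set of modes, the fields have bounded second moments and commutators of norm $O(1/N)$. In particular,

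$$\|\mathcal W(\xi_1)\mathcal W(\xi_2)-\mathcal W(\xi_1+\xi_2)\|\le C|\xi_1||\xi_2|/N.$$

By a diagonal Arzelà-Ascoli argument, $\langle\mathcal W(\xi)\rangle_t$ converges along a subsequence for all $t$ and $\xi$. The limit is continuous and positive definite. By the theorems of Bochner and Kolmogorov, it is the Fourier transform of a measure on classical fields $(u,v)$, which correspond to $(A,S)$. We write $\mathbb E_t$ for integration against this measure. Its mass lies in $[1-C\sqrt\eta,1]$.

The time integrals of the linear terms in Eq. (S14), and of the finite sums in Eq. (S18), converge to their classical counterparts. To see this, replace every quadrature by $B^{(\tau)}$. This costs $O(\tau)$ uniformly in $J$, because Eq. (S5) bounds the moments of one order higher. What remains is a finite combination of operators $\mathcal W(\xi)$, up to $o(1)$. The same replacement applies classically, by the moment bounds below.

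For a Schwartz function $\Phi$ of finitely many modes, define $\operatorname{Op}\Phi=\int\hat\Phi(\xi)\mathcal W(\xi)\,d\xi$. This map respects products up to $o(1)$ in norm. Applying this fact to $\sqrt{c^2-|\Phi|^2}-c$, for $c>\sup|\Phi|$, shows that

$$\limsup_{J\to\infty}\|\operatorname{Op}\Phi\|\le\sup|\Phi|.$$

### B. Moments

Let $Y$ be a monomial in the $A_k$ and $S_k$, with classical counterpart $y$. Integration by parts in $\xi$ gives $\|(\operatorname{Op}\Phi)Y-\operatorname{Op}(\Phi y)\|\to0$. Letting $\Phi$ increase to $1$, we get $\mathbb E_t|y|^2\le\liminf\langle Y^\dagger Y\rangle$. Equations (S5) and (S7) then give

$$\sup_t\mathbb E_t\big[\|u\|_{H^1}^2+\|v\|_2^2\big]\le C,\qquad\int_0^T\mathbb E_t\big[\|u\|_2^2\|u\|_{H^1}^2\big]dt\le C_\eta.$$

We also need

$$\int_0^T\mathbb E_t[\mathcal E]\,dt<\infty,\qquad\mathcal E=1+\|u\|_{H^1}^2+\|u\|_4^4+\|v\|_2^2.\tag{S19}$$

For $d=2$, this follows from $\|u\|_4^4\le C\|u\|_2^2\|u\|_{H^1}^2$.

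For $d=3$, Lemma 1 and Eq. (S16) show that $\int\langle(\operatorname{Op}\Phi)\Pi_q\rangle dt\to\int\mathbb E_t[\Phi\,(u^2)_q]dt$. Since $\vartheta$ is bounded, Eq. (S11) gives, for every finite family $\Phi_q$,

$$\Big|\int\mathbb E_t\sum_q\bar\Phi_q\,(u^2)_q\,dt\Big|\le C\Big(\int\mathbb E_t\sum_q|\Phi_q|^2dt\Big)^{1/2}.$$

By $L^2$ duality, $\int\mathbb E_t\|u^2\|_2^2\,dt\le C$, which proves Eq. (S19).

### C. Transport inequality

Let $\mathcal G$ be the derivative along the vector field of Eq. (5), acting on functions of $(u,v)$. By Eq. (S19) and dominated convergence, the classical sums in Eq. (S18) tend to $(|u|^2u)_k$. The limit of Eq. (S14) is therefore the transport equation generated by $\mathcal G$, plus the $\eta$ term.

Integrate this limit against $\hat\Phi$, and bound the $\eta$ term with Eq. (S6). The result is

$$\Big|\mathbb E_t\Phi-\mathbb E_0\Phi-\int_0^t\mathbb E_{t'}[(\partial_{t'}+\mathcal G)\Phi]\,dt'\Big|\le C\sqrt\eta\,\sup|\Phi|.\tag{S20}$$

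Time-dependent $\Phi$ are included by subdividing $[0,t]$, since the errors from Eq. (S6) add up. By cutoff and mollification, Eq. (S20) holds for every bounded $C^1$ function of time and finitely many modes that has bounded derivatives.

## S5. Concentration of the limiting measure

### A. A dispersive estimate

Let $P_j$, $j\ge0$, be smooth dyadic frequency projectors that sum to the identity. Let $\tilde P_j$ be wider ones with $\tilde P_jP_j=P_j$.

We use the short-time dispersive estimate of Ref. [14]. There is $c>0$ such that a smooth cutoff to frequencies $O(2^j)$, composed with $e^{i\tau\Delta}$, has $L^1\to L^\infty$ norm at most $C|\tau|^{-d/2}$ for $|\tau|\le\tau_j=c2^{-j}$.

This norm is also at most $C2^{jd}$. For $d\le3$, its integral over $|\tau|\le\tau_j$ is therefore $O(2^j)$. Hence, for any function $U$,

$$\int_0^{\tau_j}\|e^{i\tau\Delta}P_jU\|_\infty\,d\tau\le C\min\big(2^j\|\tilde P_jU\|_1,\ \|\tilde P_jU\|_2\big).\tag{S21}$$

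The first bound is immediate. For the second, the $TT^*$ argument and Young's inequality bound the $L^2\to L^2_\tau L^\infty$ norm by $C2^{j/2}$. Cauchy-Schwarz in $\tau$ then supplies a factor $\tau_j^{1/2}$.

On the finite-dimensional range of $P_j$, mollify the sup norm into a smooth function $\mathcal N_j$. We can take it 1-Lipschitz for that norm, with $\|\cdot\|_\infty\le\mathcal N_j\le\|\cdot\|_\infty+2^{-j}$. Define

$$\Phi_j(u)=\int_0^{\tau_j}(1-\tau/\tau_j)\,\mathcal N_j(e^{i\tau\Delta}P_ju)\,d\tau\ge0.$$

The Laplacian part of $\mathcal G$ acts on $\mathcal N_j$ as $\partial_\tau$. Integrating by parts, and using Eq. (S21) for the remaining terms, gives

$$\begin{gathered}\mathcal G\Phi_j\le-\|P_ju\|_\infty+Cr_j,\\ r_j=2^{-j}+2^j\|\tilde P_ju\|_2+\|\tilde P_j(\Omega v+f)\|_2+2^j\|\tilde P_j(|u|^2u)\|_1.\end{gathered}\tag{S22}$$

Since $\|\nabla(|u|^2u)\|_1\le3\|u\|_4^2\|\nabla u\|_2$, we have $r_j\le C\mathcal E$. Moreover, $r_j\to0$ whenever $\mathcal E<\infty$, because trigonometric polynomials are dense in $H^1$, $L^2$ and $W^{1,1}$.

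### B. Proof of Theorem 1 for state (a)

For state (a), $\mathbb E_0$ is concentrated at $u=v=0$. Put $\delta=u-\psi$ and $y=\|\delta\|_2^2+\|v-\varphi\|_2^2$. The Laplacian and the real quantity $\langle\delta,|u|^2\delta\rangle$ do not contribute to the derivative of $y$. As $\psi$ is bounded,

$$(\partial_t+\mathcal G)y\le Cy+C\|\delta\|_3^3.$$

Split one factor $\delta$ into $\sum_{j\le j_0}P_ju-\psi$ and $\sum_{j>j_0}P_ju$. The second part has $L^2$ norm at most $C2^{-j_0}\|u\|_{H^1}$, so

$$(\partial_t+\mathcal G)y\le C_1y\Big(1+\sum_{j\le j_0}\|P_ju\|_\infty\Big)+C2^{-j_0}\mathcal E.\tag{S23}$$

Now define

$$\Theta=\frac1{j_0}\Big[\ln(1+2^{j_0}y)+C_1\sum_{j\le j_0}\Phi_j\Big].$$

The sup norms cancel between Eqs. (S22) and (S23), leaving

$$(\partial_t+\mathcal G)\Theta\le\frac C{j_0}\Big(\mathcal E+\sum_{j\le j_0}r_j\Big).$$

By Eq. (S19) and dominated convergence, the time-integrated expectation of the right-hand side vanishes as $j_0\to\infty$.

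We apply Eq. (S20) to $\Phi=\tanh\Theta$. To justify this, first insert a Fejér multiplier in the quadratic form $y$. Such multipliers are nonnegative, have finite rank and commute with $\Delta$. They are contractions on $L^2$ and $L^4$ and converge strongly to the identity. Equation (S19) therefore allows us to remove the multiplier by dominated convergence.

Let $j_0\to\infty$. Initially $\Theta\le C/j_0$. At time $t$, $\liminf\Theta\ge\ln2$ wherever $y>0$. Fatou's lemma gives

$$\mathbb E_t[\mathbf 1_{y>0}]\le C\sqrt\eta,$$

with $C$ independent of $\eta$ and of the subsequence.

We now return to the true state, using Eq. (S6) and letting $\eta\to0$. Its characteristic function $\langle\mathcal W(\xi)\rangle_t$ converges to that of the point $(\psi(t),\varphi(t))$. By Eq. (S8), $\langle n^2\rangle\le C$ in the true state. The first and second moments of each $A_k$ therefore converge as well. The modes $|k|>P$ contribute $O(P^{-2})$ to Eq. (6), by Eq. (S5). This proves Eq. (6).

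### C. Proof of Theorem 1 for state (b)

The argument above used only admissibility and the concentration of $\mathbb E_0$ at zero. Section S1 proves admissibility of the NESS, so it remains to prove concentration for $R<1$.

Take $f=0$ and let $Y=\|u\|_2^2+\|v\|_2^2/s$. Then

$$\mathcal GY\le-2\alpha\|u\|_2^2-\frac{2\beta}s\|v\|_2^2+4\Omega\|u\|_2\|v\|_2\le-cY,$$

where $c>0$ because $s\Omega^2<\alpha\beta$. The same inequality shows that the modes (8) are damped.

Fix a subsequence defining $\mathbb E_0$. The true state is stationary, so by Eq. (S6) the measures $\mathbb E_t$ and $\mathbb E_0$ differ by at most $C\sqrt\eta$ in total variation. Applying Eq. (S20) to $\tanh Y$, with the same Fejér approximation, gives

$$\mathbb E_0[Y/\cosh^2Y]\le C\sqrt\eta.$$

Since $\mathbb E_0$ does not depend on $\eta$, we conclude that $Y=0$ almost surely. ∎

## S6. Excitation spectrum of the superfluid phase

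### A. Stationary state and its preparation

Inserting $\psi=\psi_0e^{-i\nu t}$ in Eq. (5) gives

$$\nu=\mu-i\alpha-\frac{s\Omega^2}{\nu+i\beta}.$$

The imaginary part gives $s\Omega^2=r(\nu^2+\beta^2)$. The real part gives $\mu=(1+r)\nu$, which forces $\nu>0$. This is Eq. (9).

To construct the seed pulse, multiply the stationary $\varphi(t)$ by a smooth ramp that vanishes near $t=0$ and equals $1$ for $t\ge1$. Define $\psi$ by the second line of Eq. (5), and $f$ by the first. The fields start from zero. For $t\ge1$ they equal the condensate, and $f=0$.

### B. Proof of Theorem 2

Linearize around the condensate and eliminate $\varphi$. The particle and hole amplitudes obey

$$(X-w_k)U-\mu V=f,\qquad(\bar X-w_k)V-\mu U=0,$$

where

$$X=\omega+s\Omega^2\Big[\frac1{\omega+\nu+i\beta}-\frac1{\nu+i\beta}\Big].$$

This gives Eqs. (13) and (14). At $\omega=i\zeta$,

$$X\bar X=\frac{\zeta^2[(\zeta+\kappa)^2+\tilde\nu^2]}{(\zeta+\beta)^2+\nu^2},\qquad X+\bar X=-\frac{2r\nu\,\zeta(\zeta+2\beta)}{(\zeta+\beta)^2+\nu^2}.$$

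Clearing the denominator yields the characteristic polynomial (11).

Write it as $\zeta^4+a_1\zeta^3+a_2\zeta^2+a_3\zeta+a_4$. With $E=E_k$ and $\Upsilon=E^2+2r\nu w_k$,

$$a_1=2\kappa,\qquad a_2=\kappa^2+\tilde\nu^2+\Upsilon,\qquad a_3=2\beta\Upsilon,\qquad a_4=E^2(\beta^2+\nu^2).$$

For $k\ne0$ all four coefficients are positive. By the Routh-Hurwitz criterion, it remains to prove the positivity of

$$\frac{a_1a_2a_3-a_3^2-a_1^2a_4}{4\beta^2}=(1+r)(\kappa^2+\tilde\nu^2)\Upsilon+r\Upsilon^2-(1+r)^2(\beta^2+\nu^2)E^2.$$

The right-hand side increases with $\Upsilon>0$, and $\Upsilon>E(E+2r\nu)$ because $w_k>E$. At $\Upsilon=E(E+2r\nu)$ it factorizes as

$$rE\,(E+2\mu)\big[(E-\tilde\nu)^2+\kappa^2\big]>0.$$

All roots therefore have $\operatorname{Re}\zeta<0$.

At $k=0$ we have $a_4=0$ and $a_3>0$, so zero is a simple root. The remaining cubic is stable because $a_1a_2>a_3$. The coefficients are real, so the simple root stays real at small $k$. It equals

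$$\zeta=-\frac{a_4}{a_3}+O(e_k^2)=-\frac{\beta^2+\nu^2}{2\alpha\nu}\,e_k+O(e_k^2),$$

which is Eq. (12). ∎

### C. Sign of the density of states

For real $\omega$, Eq. (13) gives

$$-\frac{\operatorname{Im}G_R}{|G_R|^2}=\frac{\alpha\omega(2\nu+\omega)}{(\omega+\nu)^2+\beta^2}+\frac{\mu^2}{|\bar X-w_k|^2}\,\frac{\alpha\omega(2\nu-\omega)}{(\omega-\nu)^2+\beta^2}.$$

Both terms have the sign of $\omega$ for $0<|\omega|<2\nu$.
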